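# The clamped elastic obstacle problem without symmetry: the sharp energy threshold and symmetry of minimisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimise the elastic energy among clamped graphs above a continuous obstacle. Grunau and Okabe proved existence among symmetric graphs when the infimum is below $4c_0^2=22.96\ldots$, and without symmetry when it is below $c_0^2=5.74\ldots$. We find the optimal threshold without symmetry. It is an explicit constant $E_*=22.84\ldots$, strictly smaller than $4c_0^2$. For symmetric obstacles of any size we prove that every critical point is symmetric, and that the symmetric and unrestricted problems are equivalent. We also extend the sharp height bound $1.1890\ldots$ to all obstacles.

## 1. Introduction

Put
$$g(p)=(1+p^2)^{-5/4},\qquad G(p)=\int_0^p g,\qquad c_0=\int_{\mathbb R}g=2.396280\ldots,\qquad c=\frac{c_0}2,$$
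and let $F=G^{-1}:(-c,c)\to\mathbb R$. The elastic energy of the graph of $u$ is
$$W(u)=\int_0^1\frac{(u'')^2}{(1+(u')^2)^{5/2}}\,dx=\int_0^1\big(G(u')'\big)^2dx .$$
An *obstacle* is a function $\psi\in C([0,1])$ with $\psi(0),\psi(1)<0<\max\psi$. Set
$$K(\psi)=\{u\in H^2_0(0,1):u\ge\psi\},\qquad m(\psi)=\inf_{K(\psi)}W .$$
"Symmetric" means invariant under $x\mapsto1-x$. We write $K_{\rm sym}(\psi)$ for the symmetric elements of $K(\psi)$, and $m_{\rm sym}(\psi)$ for the infimum over them.

The function
$$Q(z)=\int_0^\infty(p-z)g\,dp+\int_z^\infty(p-z)g\,dp=2+2(1+z^2)^{-1/4}-z\,(c_0-G(z))$$
is strictly decreasing on $[0,\infty)$. Its zero is $z_0=2.3780929\ldots$.

### Previous results

The problem with pinned ends was introduced by Dall'Acqua and Deckelnick [1]. For clamped ends, the best results I know of are due to Grunau and Okabe; see also the survey in [7, §2].

* If $\psi$ is symmetric and $m_{\rm sym}(\psi)<4c_0^2$, then $m_{\rm sym}(\psi)$ is attained [4, Theorem 1.1].
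* For general $\psi$, the infimum $m(\psi)$ is attained if $m(\psi)<c_0^2$ [4, Theorem 2.19].
* If $\psi$ is symmetric and $m_{\rm sym}(\psi)$ is attained, then $\max\psi\le z_0/2$ [4, Theorem 1.2]. This bound is optimal in the symmetric class [5].

Symmetry results for minimisers are known for pinned ends and sufficiently small obstacles [6, §6], [2].

### New results

Let $B=c_0-G(z_0)$. For $\nu\ge0$ define
$$D(\nu)=B\sqrt{1+\nu z_0}+\Big(\int_{-\infty}^{z_0}+\int_{-\infty}^{0}\Big)\sqrt{(1+\nu p)_+}\;g(p)\,dp,\qquad E_*=\min_{\nu\ge0}D(\nu)^2 .$$
We shall see that $22.84<E_*<22.85$, so $3.97\,c_0^2<E_*<3.98\,c_0^2$.

**Theorem 1 (sharp energy threshold).**

1. For every obstacle with $m(\psi)<E_*$, the infimum $m(\psi)$ is attained.
2. There is a piecewise affine obstacle with $m(\psi)=E_*$ for which it is not attained.

**Theorem 2 (symmetry).** Let $\psi$ be any symmetric obstacle. Every $u\in K(\psi)$ satisfying
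$$W'(u)(v-u)\ge0\quad\text{for all }v\in K(\psi)$$
is symmetric. Moreover $m(\psi)=m_{\rm sym}(\psi)$, and the two problems have the same minimisers. In particular, if $m(\psi)<4c_0^2$, there is a minimiser among all graphs in $K(\psi)$.

**Theorem 3 (sharp height bound).** Let $\psi$ be any obstacle. If $u$ minimises $W$ in $K(\psi)$, then $u$ has a unique maximum point $a$, and
$$\max\psi\le u(a)<z_0\min\{a,1-a\}\le z_0/2 .$$
The constant $z_0/2$ cannot be lowered.

Thus the symmetry assumption on the competitors in [4, Theorem 1.1] can be removed at no cost. Removing it from the obstacle lowers the threshold by about half a percent, and this loss is unavoidable. The results of [4] on surfaces of revolution are not considered here.

The existence proofs in [4] bound the slope of every function of small energy. We instead analyse blow-up for minimisers of regularised problems, which have much more structure. Theorem 2 comes from a convexity that appears when the height is used as the independent variable.

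## 2. Regularisation and supersolutions

For $k\in\mathbb N$ choose a smooth even function $\chi_k$, equal to $1$ on $[-k,k]$ and nondecreasing on $[0,\infty)$, such that $g_k=\chi_kg$ has a positive infimum. Put $\chi_\infty=1$ and $g_\infty=g$. For $k\in\mathbb N\cup\{\infty\}$ define
$$G_k(p)=\int_0^pg_k,\qquad W_k(u)=\int_0^1g_k(u')^2(u'')^2\,dx .$$
These functionals are weakly lower semicontinuous on $H^2_0$, since $H^2$ embeds compactly in $C^1$. For finite $k$, the functional $W_k$ is coercive, so it has a minimiser $u_k$ in $K(\psi)$.

We have $W_k\ge W$, and $W_k(v)=W(v)$ whenever $\|v'\|_\infty\le k$. Hence
$$m(\psi)\le W(u_k)\le W_k(u_k)\longrightarrow m(\psi).\tag{1}$$
If $\|u_k'\|_\infty$ is bounded, then $(u_k)$ is a minimising sequence bounded in $H^2$, and so $m(\psi)$ is attained.

**Definition.** A *$k$-supersolution* is a nonzero $u\in H^2_0(0,1)$ such that $w=G_k(u')$ belongs to $W^{2,\infty}(0,1)$ and
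$$2g_k(u')\,w''=\sigma\quad\text{a.e.}\tag{2}$$
for some bounded nondecreasing function $\sigma$. It is a *$k$-solution for $\psi$* if, in addition, $u\ge\psi$ and $\sigma$ is constant on each component of $\{u>\psi\}$.

Such functions belong to $C^2([0,1])$. Both notions are preserved when $u$ and $\psi$ are reflected in $x=1/2$. From (2) we obtain
$$\big((w')^2\big)'=\sigma u''.\tag{3}$$

The use of $w'$ goes back to Euler; see [3]. For $k=\infty$, the next lemma and part (i) of the one after it are essentially known; compare [1], [2] and [4, §2].

**Lemma 4.** If $u\in K(\psi)$ satisfies $W_k'(u)(v-u)\ge0$ for all $v\in K(\psi)$, then $u$ is a $k$-solution. This applies in particular to minimisers.

*Proof.* The distribution
$$W_k'(u)\varphi=2\int_0^1w'\,(g_k(u')\varphi')'\,dx$$
is nonnegative and vanishes on $\{u>\psi\}$. It is therefore a finite measure $\mu\ge0$ supported in the compact set $\{u=\psi\}\subset(0,1)$. Put $\sigma(x)=\mu([0,x])+\text{const}$. Then
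$$2\int_0^1 w'\,(g_k(u')\zeta)'\,dx=-\int_0^1\sigma\zeta\,dx$$
for all $\zeta\in C_c^\infty(0,1)$ of mean zero. For a suitable constant this holds for all $\zeta\in C_c^\infty(0,1)$, and by density for all $\zeta\in H^1_0$. Multiplication by $g_k(u')$ is a bijection of $H_0^1$, so (2) follows. ∎

**Lemma 5.** For every $k$-supersolution $u$ there are points $0<\xi<a<\eta<1$ with the following properties.

(i) We have $w'>0$ on $[0,\xi)\cup(\eta,1]$ and $w'<0$ on $(\xi,\eta)$. Also $u'>0$ on $(0,a)$, $u'<0$ on $(a,1)$, and $\sigma<0$ on $[0,\xi]$.

(ii) Let $q=u'(\xi)=\max u'$. Let $x_1,x_2$ be the inverses of $u'|_{[0,\xi]}$ and $u'|_{[\xi,a]}$, and put $\Phi_i(p)=w'(x_i(p))^2$ for $0\le p\le q$. Then $\Phi_2$ is concave, $\Phi_1\ge\Phi_2$, $\Phi_i(q)=0$, and
$$|x_i'(p)|=g_k(p)\,\Phi_i(p)^{-1/2}\qquad(0\le p<q).\tag{4}$$

(iii) We have $2\xi\le a$, and $w(\xi+r)\ge w(\xi-r)$ for $0\le r\le\xi$.

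(iv) If $q>1$, then $\displaystyle\sigma\ge-\frac{W_k(u)^2}{G(1)^2(q-1)}$ on $[\xi,1]$.

*Proof.* (i) The sets $\{\sigma<0\}$, $\{\sigma=0\}$, $\{\sigma>0\}$ are consecutive intervals, possibly empty. On them, $w'$ is respectively strictly decreasing, constant and strictly increasing. Since $\int u'=0$ and $u\ne0$, the function $w$ takes both signs. Also $w(0)=w(1)=0$.

Hence $\{w'<0\}$ is an interval with endpoints $\xi<\eta$, and $w'>0$ outside $[\xi,\eta]$. If $\xi=0$ then $w\le0$, and if $\eta=1$ then $w\ge0$. Both are impossible. So $w(\xi)>0>w(\eta)$, and $w$ has exactly one interior zero $a$. Finally, $w'$ becomes negative after $\xi$, so $\sigma$ is negative at some point to the right of $\xi$.

(ii) Formula (4) follows from $w'=g_k(u')u''$. By (3),
$$\Phi_i(p)=-\int_p^q\sigma(x_i(s))\,ds .$$
The claims follow because $x_1\le x_2$, the function $x_2$ is decreasing, and $\sigma$ is nondecreasing.

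(iii) Integrating (4) gives $\xi-x_1(p)\le x_2(p)-\xi$. Take $p=0$ and $p=u'(\xi-r)$.

(iv) For $p\le1$ we have $\Phi_1(p)\ge|\sigma(\xi)|(q-1)$. Therefore
$$W_k(u)\ge\int_0^1\sqrt{\Phi_1}\,g_k\,dp\ge G(1)\sqrt{|\sigma(\xi)|(q-1)},$$
and $\sigma\ge\sigma(\xi)$ on $[\xi,1]$. ∎

## 3. Symmetry

**Proposition 6.** Let $k\in\mathbb N\cup\{\infty\}$ and let $\psi$ be any obstacle. Two $k$-solutions for $\psi$ with the same maximum value coincide.

*Proof.* **Step 1: the equation in the height variable.** Let $u$ be a $k$-solution with maximum $h=u(a)$. Let $X:[0,h]\to[0,a]$ be the inverse of $u|_{[0,a]}$. It is absolutely continuous. Dots will denote derivatives with respect to $y\in(0,h)$. For $t>0$ define
$$\Gamma(t)=-\int_0^{1/t}\sqrt p\;g_k(p)\,dp .$$
Then
$$\Gamma'(t)=t^{-5/2}g_k(1/t)=g(t)\chi_k(1/t),$$
so $\Gamma$ is strictly increasing and concave.

Put $v=\Gamma(\dot X)$ and $p=u'(X)=1/\dot X$. Then $v\in W^{2,\infty}_{\rm loc}(0,h)$ and $\dot v=-w'(X)/\sqrt p$. Differentiating once more and using (2), we get
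$$2\,\Gamma'(\dot X)\,\ddot v=H,\qquad H:=\big((w')^2-\sigma u'\big)\circ X .\tag{5}$$
By (3), $d\big((w')^2-\sigma u'\big)=-u'\,d\sigma$. Since $u'(a)=0$, it follows that
$$H(y)=b+\lambda((y,h))\quad\text{a.e.},\qquad b=w'(a)^2>0.\tag{6}$$
Here $\lambda$ is the image under $u$ of the finite nonnegative measure $u'\,d\sigma$ on $(0,a)$. In particular, $\ddot v\ge0$. Since $d\sigma$ is supported on the contact set,
$$\psi(X(y))=y\quad\text{for $\lambda$-a.e. }y.\tag{7}$$

Let $d(y)=\min\{y,h-y\}$. Because $u''(0)>0>u''(a)$, the slope $p$ is comparable to $d^{1/2}$ near both ends. Thus
$$v=O(d^{3/4}),\qquad\dot v=O(d^{-1/4}).\tag{8}$$

**Step 2: comparison.** Let $u_1,u_2$ be $k$-solutions with maximum $h$, and index the above objects accordingly. Put $Z=X_1-X_2$. Concavity of $\Gamma$ gives $v_1-v_2\ge\Gamma'(\dot X_1)\dot Z$. Multiplying by $2\ddot v_1\ge0$ and using (5), we find
$$2\ddot v_1(v_1-v_2)\ge H_1\dot Z .$$
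Add the same inequality with the indices exchanged, and integrate by parts. The boundary terms on the left vanish by (8). Using (6) and $Z(0)=0$ on the right, we obtain
$$-2\int_0^h(\dot v_1-\dot v_2)^2dy\ \ge\ (b_1-b_2)(a_1-a_2)+\int Z\,d\lambda_1-\int Z\,d\lambda_2 .$$
For $\lambda_1$-a.e. $y$, (7) gives $u_2(X_1(y))\ge\psi(X_1(y))=y$, and so $Z(y)\ge0$. Likewise $Z\le0$ holds $\lambda_2$-a.e. Therefore
$$2\int_0^h(\dot v_1-\dot v_2)^2dy\le-(b_1-b_2)(a_1-a_2).\tag{9}$$

Now apply (9) to the reflections of $u_1,u_2$, which are $k$-solutions for the reflected obstacle. The numbers $b_i$ are unchanged and $a_i$ becomes $1-a_i$, so the right side changes sign. Adding the two inequalities shows that both left sides vanish.

Since $v_i(h-)=0$, we get $v_1=v_2$, and hence $X_1=X_2$. The same holds for the reflected functions. Thus $u_1=u_2$. ∎

**Proof of Theorem 2.** If $\psi$ is symmetric, the reflection of a $k$-solution is a $k$-solution for $\psi$ with the same maximum. By Proposition 6, every $k$-solution is symmetric.

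For $k=\infty$, this and Lemma 4 give the first assertion. For finite $k$, it shows that the minimising sequence in (1) is symmetric, so $m=m_{\rm sym}$. The two problems therefore have the same minimisers. The last assertion follows from [4, Theorem 1.1], as quoted in §1. ∎

**Remark (pinned ends).** For critical points of the obstacle problem in $H^2\cap H^1_0$, it is shown in [2, §3] that (2) holds with $\sigma$ bounded, nondecreasing and locally constant on $\{u>\psi\}$. It is also shown there that $u''<0$ in $(0,1)$ and $u''(0)=u''(1)=0$. The proof of Proposition 6 then applies with one change: the boundary term at $y=0$ vanishes because $\dot v_i(0)=0$. So for pinned ends too, all critical points for a symmetric obstacle are symmetric, with no smallness assumption.

## 4. The height bound

**Lemma 7.** Let $u$ be an $\infty$-supersolution with maximum point $a$.

(a) We have $u(a)<z_0a$.

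(b) If $\sigma$ is constant on $(0,x)$ for some $x\in(0,1]$, then $u(x)<z_0x$.

*Proof.* For $q>z_0$ put $\omega_q(p)=g(p)(1-p/q)^{-1/2}$ on $[0,q)$, and $\omega_q=0$ on $[q,\infty)$. We first show that
$$J(q):=2\int_{z_0}^\infty(p-z_0)\,\omega_q\,dp-\int_0^{z_0}(z_0-p)\,\omega_q\,dp<0.\tag{10}$$
With $q=\tan\phi$ and $p=\tan(\phi-t)$,
$$\int_0^q p\,\omega_q\,dp=\sqrt{\sin\phi}\int_0^\phi\frac{\sin(\phi-t)}{\sqrt{\sin t}}\,dt\le\int_0^{\pi/2}\frac{\cos t}{\sqrt{\sin t}}\,dt=2=\int_0^\infty p\,g\,dp.$$
Since $\omega_q>g$ on $(0,q)$, it follows that $\int_r^\infty p\,\omega_q\le\int_r^\infty p\,g$ for every $r\ge0$. Multiply by $z_0r^{-2}$ and integrate over $r>z_0$. This gives
$$\int_{z_0}^\infty(p-z_0)\,\omega_q\,dp\le\int_{z_0}^\infty(p-z_0)\,g\,dp .$$
Using $\omega_q>g$ on $(0,z_0)$, we conclude that $J(q)<Q(z_0)=0$.

(a) The claim is clear if $q=\max u'\le z_0$. Otherwise put $\gamma=\Phi_2(z_0)/(1-z_0/q)>0$. By Lemma 5(ii),
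$$\Phi_1\ge\Phi_2\ge\gamma(1-p/q)\ \text{ on }[z_0,q],\qquad\Phi_2\le\gamma(1-p/q)\ \text{ on }[0,z_0].$$
Use (4) and discard the negative part of the integral with $i=1$:
$$u(a)-z_0a=\sum_{i=1}^2\int_0^q\frac{(p-z_0)g(p)}{\sqrt{\Phi_i(p)}}\,dp\le\gamma^{-1/2}J(q)<0 .$$

(b) The claim is clear if $u'\le z_0$ on $[0,x]$, so assume otherwise. The constant value of $\sigma$ is negative. By (3), $(w')^2=\gamma(1-u'/\hat q)$ on $[0,x]$ for some $\gamma>0$ and $\hat q>z_0$. On $[0,x]$ the slope takes each value in $[0,z_0]$ at least once. By Lemma 5(i) it takes each larger value at most twice. Changing variables to $p=u'$ gives
$$u(x)-z_0x\le\gamma^{-1/2}J(\hat q)<0.\qquad∎$$

**Proof of Theorem 3.** The bound follows from Lemmas 4 and 5, and from Lemma 7(a) applied to $u$ and to its reflection.

Optimality follows from Theorem 2 and [5]. Here is also a direct proof. Let
$$\psi(x)=z\min\{x,1-x\}-\varepsilon,\qquad 0<2\varepsilon<z<z_0 .$$
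The minimisers $u_k$ of $W_k$ are symmetric. Suppose that $q_k=\max u_k'\to\infty$ along a subsequence, and take $k,q_k>z$.

At a contact point in $(0,\frac12)$ we have $u_k'=z$ and $u_k''\ge0$. The only possible such point is therefore $s=x_1(z)$. Thus $\sigma$ is a negative constant on $(s,\frac12)$. By symmetry it is positive on $(\frac12,1-s)$, so $\frac12$ is a contact point. Consequently $\int_s^{1/2}(u_k'-z)\,dx\le0$.

By (3), $(w')^2$ is a positive multiple of $1-u_k'/q_k$ on $[s,\frac12]$. Hence
$$0\ge\Big(\int_z^{q_k}+\int_0^{q_k}\Big)\frac{(p-z)g_k(p)}{\sqrt{1-p/q_k}}\,dp\ge2\int_z^{q_k}(p-z)g\,dp-\frac{\int_0^z(z-p)g\,dp}{\sqrt{1-z/q_k}}.$$
The right side tends to $Q(z)>0$, a contradiction. So the slopes are bounded and $m(\psi)$ is attained. The height $z/2-\varepsilon$ can be arbitrarily close to $z_0/2$. ∎

## 5. The constant $E_*$

**Lemma 8.** The function $D$ has a unique minimum point $\nu_*$ on $[0,\infty)$, and $\nu_*>0$. The value $D_*=D(\nu_*)$ satisfies $4.7796<D_*<4.7798$. In particular,
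$$22.84<E_*<22.85<4c_0^2=16c^2 .$$

*Proof.* Put $C(t)=\sqrt{\cos t}$, $\theta_0=\arctan z_0$ and $A=B/C(\theta_0)$. Substitute $\nu=\tan\delta$ and $p=\tan\theta$. Then
$$g\,dp=C(\theta)\,d\theta,\qquad 1+\nu p=\frac{\cos(\theta-\delta)}{\cos\theta\cos\delta}.$$
For $d\in\mathbb R$ and $0\le\delta<\pi/2$, this gives
$$f_d(\delta):=C(\delta)\big(D(\tan\delta)-d\big)=c_0+A\,C(\theta_0-\delta)+\int_\delta^{\theta_0-\delta}C(t)\,dt-d\,C(\delta).$$
Thus
$$f_d'(\delta)=-AC'(\theta_0-\delta)-C(\theta_0-\delta)-C(\delta)-dC'(\delta),$$
and $f_d'(0)=-Q(z_0)/2=0$.

We have $C''=-(C+C^{-3})/4<0$. The function $T=-C'''=(-C')(3C^{-4}-1)/4$ is odd and increasing on $(-\pi/2,\pi/2)$. So for $d\ge A$,
$$f_d'''(\delta)>A\,T(\theta_0-\delta)+d\,T(\delta)\ge A\big(T(\delta)-T(\delta-\theta_0)\big)\ge0 .$$
Hence $f_d'$ is strictly convex, and
$$f_d'(\delta)/\delta\ \text{ is strictly increasing on }(0,\pi/2)\quad\text{whenever }d\ge A.\tag{11}$$

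We use the following values, each accurate to $10^{-6}$:
$$\theta_0=1.172739,\qquad A=2.191818,\qquad\int_{0.31}^{\theta_0-0.31}C(t)\,dt=0.500521,$$

| $\delta$ | $C(\delta)$ | $C(\theta_0-\delta)$ | $-C'(\delta)$ | $-C'(\theta_0-\delta)$ |
|---|---|---|---|---|
| 0.31 | 0.975876 | 0.806449 | 0.156300 | 0.470970 |
| 0.32 | 0.974287 | 0.811124 | 0.161434 | 0.464223 |

For $d=4.7796$ they yield
$$8\cdot10^{-5}<f_d(0.31)<11\cdot10^{-5},\qquad-0.0031<f_d'(0.31)<0<f_d'(0.32).$$
By (11), the minimum of $f_d$ lies in $(0.31,0.32)$, and $f_d'>-0.0032$ on this interval. So $\min f_d>8\cdot10^{-5}-3.2\cdot10^{-5}>0$. It follows that $D>4.7796$ everywhere, while $D(\tan0.31)<4.7798$.

Since $D(0)=2c_0>4.79$ and $D(\nu)\to\infty$ as $\nu\to\infty$, the minimum is attained, and only at positive $\nu$. Each minimum point gives a positive zero of $f_{D_*}'$. By (11) there is at most one. ∎

Define
$$\beta_*=D_*\sqrt{1+\nu_*z_0},\qquad\xi_*=\frac c{\beta_*},\qquad x_*=\frac B{\beta_*}.$$
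Since $B>c$, we have $\xi_*<x_*$. Numerically, $\nu_*\approx0.325$, $\xi_*\approx0.188$ and $x_*\approx0.214$.

## 6. Existence below $E_*$

**Proposition 9.** Let $u_j$ be $k_j$-supersolutions, where $k_j\to\infty$ and the value $k_j=\infty$ is allowed. Suppose that
$$\limsup_jW_{k_j}(u_j)\le E_*,$$
and that $u_j'(s_j)\to+\infty$ for some points $s_j$. Then $W_{k_j}(u_j)\to E_*$ and $s_j\to\xi_*$.

*Proof.* It suffices to show that every subsequence has a further subsequence with these properties. The functions $w_j=G_{k_j}(u_j')$ are bounded in $H^1_0$. We may assume that $w_j\to w$ weakly in $H_0^1$ and uniformly. We may also assume that $s_j\to s$, and that the points from Lemma 5 converge: $\xi_j\to\xi$ and $\eta_j\to\bar\eta$. Since $w_j(s_j)\ge G(u_j'(s_j))$ for large $j$,
$$\max w=w(\xi)\ge w(s)\ge c .$$

**Step 1: there is only one vertical point.** If $\min w\le-c$, then
$$\int_0^1(w')^2\ge\Big(\int_0^1|w'|\Big)^2\ge16c^2>E_*,$$
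which is impossible. So $\min w>-c$, and the slopes $u_j'$ are uniformly bounded below.

Extend $F$ by $+\infty$ on $[c,\infty)$. Then $u_j'\to F(w)$ pointwise, and uniformly on compact subsets of $\{w<c\}$. Since $\int u_j'=0$, Fatou's lemma gives
$$\int_0^1F(w)\,dx\le0.\tag{12}$$
In particular $\{w\ge c\}$ has measure zero.

By Lemma 5(i), $w$ is nondecreasing on $[0,\xi]$, nonincreasing on $[\xi,\bar\eta]$ and nonpositive on $[\bar\eta,1]$. So $\{w\ge c\}$ is an interval, and hence equals $\{\xi\}$. Thus $w(\xi)=c$ and $s=\xi$.

By (12), $\min w<0$. Define $\nu>0$ by $F(\min w)=-1/\nu$, and let $\eta$ be the first minimum point of $w$.

**Step 2: $|w'|$ is positive and nonincreasing on $(0,\eta)$.** By Lemma 5(i) and (2), $w$ is concave on $[0,\xi]$.

On each compact subinterval of $(\xi,1]$ the slopes $u_j'$ are uniformly bounded. There, (2) and Lemma 5(iv) give $w_j''\ge-o(1)$. Hence $w$ is convex on $[\xi,1]$, and $w'<0$ a.e. on $(\xi,\eta)$.

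Finally, Lemma 5(iii) passes to the limit and gives $|w'(\xi+)|\le w'(\xi-)$. These three facts prove the claim.

**Step 3: a mean slope inequality.** Let $x_-\in(0,\xi)$ and $x_+\in(\xi,\eta)$ be the points where $F(w)=z_0$. Changing variables on the two monotone pieces gives
$$\int_0^{x_+}(F(w)-z_0)\,|w'|\,dx=Q(z_0)=0 .$$
The integrand is negative on $(0,x_-)$ and positive on $(x_-,x_+)$. By Step 2, $1/|w'|$ is nondecreasing. Let $\beta\in(0,\infty)$ be a one-sided value of $|w'|$ at $x_-$. Then
$$\int_0^{x_+}(F(w)-z_0)\,dx\ge\frac1\beta\int_0^{x_+}(F(w)-z_0)\,|w'|\,dx=0.\tag{13}$$

**Step 4: the energy bound.** Define the nonnegative weight
$$\rho=\begin{cases}1+\nu z_0&\text{on }[0,x_+],\\ 1+\nu F(w)&\text{on }[x_+,1].\end{cases}$$
By (13) and (12),
$$\int_0^1\rho\,dx\le1+\nu\int_0^1F(w)\,dx\le1 .$$
The total variation of $w$ on $[0,x_+]$ is $2c-G(z_0)=B$. After $x_+$, the function $F(w)$ decreases from $z_0$ to $-1/\nu$ and then increases to $0$. Therefore $\int_0^1\sqrt\rho\,|w'|\,dx=D(\nu)$. By the Cauchy–Schwarz inequality,
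$$E_*\le D(\nu)^2\le\int_0^1\rho\,dx\int_0^1(w')^2dx\le\int_0^1(w')^2dx\le\liminf_jW_{k_j}(u_j)\le E_* .$$

Equality holds throughout. Thus the energies converge to $E_*$, we have $\nu=\nu_*$ and $\int\rho=1$, and $|w'|=D_*\sqrt\rho$ a.e. In particular $w'=\beta_*$ on $(0,\xi)$. Since $w(\xi)=c$, we obtain $s=\xi=\xi_*$. ∎

**Proof of Theorem 1(1).** Let $m(\psi)<E_*$, and let $u_k$ minimise $W_k$ in $K(\psi)$. Suppose that $\|u_k'\|_\infty$ is unbounded. After passing to a subsequence and reflecting if necessary, Proposition 9 applies and gives $W_k(u_k)\to E_*$. This contradicts (1). So the slopes are bounded, and $m(\psi)$ is attained. ∎

## 7. Nonexistence at $E_*$

We now prove Theorem 1(2).

**Step 1: the extremal profile.** On $[0,x_*]$ put
$$w_*(x)=c-\beta_*|x-\xi_*|.$$
Then $w_*(0)=0$ and $w_*(x_*)=G(z_0)$. Continue $w_*$ by the equation
$$|w_*'|=D_*\sqrt{1+\nu_*F(w_*)},$$
first strictly decreasing to $G(-1/\nu_*)$, and then strictly increasing to $0$. The singularity of $(1+\nu_*p)^{-1/2}$ is integrable, so this ends at a finite point $L$, and $w_*\in H_0^1(0,L)$.

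Since $Q(z_0)=0$, we have $\int_0^{x_*}F(w_*)\,dx=z_0x_*$. Changing variables on the remaining two pieces gives
$$D_*\int_0^LF(w_*)\,dx=\frac{Bz_0}{\sqrt{1+\nu_*z_0}}+\Big(\int_{-1/\nu_*}^{z_0}+\int_{-1/\nu_*}^0\Big)\frac{p\,g(p)\,dp}{\sqrt{1+\nu_*p}}=2D'(\nu_*)=0 .$$

Let $\rho=1+\nu_*z_0$ on $[0,x_*]$ and $\rho=1+\nu_*F(w_*)$ on $[x_*,L]$. The last two identities give $\int_0^L\rho=L$. On the other hand $|w_*'|=D_*\sqrt\rho$, so
$$D_*\int_0^L\rho\,dx=\int_0^L\sqrt\rho\,|w_*'|\,dx=D(\nu_*)=D_*.$$
Hence $L=1$ and $\int_0^1(w_*')^2=E_*$.

Set $u_*(x)=\int_0^xF(w_*)$. This function is continuous, vanishes at $0$ and $1$, and is positive in between. It has a vertical tangent at $\xi_*$ and is $C^1$ elsewhere. Moreover $u_*(x_*)=h_*:=z_0x_*$.

**Step 2: the obstacles.** Fix $r>0$ with $I=[x_*-2r,x_*+2r]\subset(\xi_*,1)$. For $N>\max\{h_*/r,\ \max_I|u_*'|\}$ define
$$\psi_N(x)=h_*-N|x-x_*| .$$
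This is an obstacle. It satisfies $\psi_N\le u_*$ and is negative outside $[x_*-r,x_*+r]$. We claim that
$$m(\psi_N)\le E_*.\tag{14}$$

For $t\in(0,1)$ there is a unique $\tau(t)\in(0,1)$ such that
$$w_t=t\,w_*^+-\tau(t)\,w_*^-\quad\text{satisfies}\quad\int_0^1F(w_t)\,dx=0 .$$
By monotone convergence, $\tau(t)\to1$ as $t\to1$. The functions $U_t(x)=\int_0^xF(w_t)$ are nonnegative, belong to $H^2_0$, and satisfy $W(U_t)\le E_*$. Also $\varepsilon_t=\|U_t-u_*\|_\infty\to0$.

Choose a smooth $\varphi\ge0$ supported in $I$, with $\varphi=1$ on $[x_*-r,x_*+r]$. Then $U_t+\varepsilon_t\varphi\in K(\psi_N)$. The $U_t$ are bounded in $H^2(I)$, so
$$W(U_t+\varepsilon_t\varphi)=W(U_t)+o(1).$$
This proves (14).

**Step 3: there is no minimiser for large $N$.** Suppose that minimisers $v_N\in K(\psi_N)$ exist along a sequence $N\to\infty$. By Lemma 4 they are $\infty$-solutions.

If $v_N>\psi_N$ on $(0,x_*)$, then Lemma 7(b) gives $v_N(x_*)<z_0x_*=\psi_N(x_*)$, which is impossible. So there is a contact point $s_N\in(0,x_*)$. At this point
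$$v_N'(s_N)=N\qquad\text{and}\qquad\psi_N(s_N)=v_N(s_N)>0.$$
The second relation gives $0<x_*-s_N<h_*/N$, so $s_N\to x_*$. But (14) and Proposition 9 give $s_N\to\xi_*<x_*$, a contradiction.

Hence $m(\psi_N)$ is not attained for any sufficiently large $N$. Theorem 1(1) then forces $m(\psi_N)\ge E_*$. Together with (14), this gives $m(\psi_N)=E_*$. ∎
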